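# Pseudoeffective cotangent bundles without symmetric differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höring and Peternell conjectured that if the bundle $\Omega_X^q$ of a projective manifold is pseudoeffective, then one of its symmetric powers has a nonzero section. We show that this fails for every pair $1\le q<n=\dim X$. In particular it fails for smooth minimal surfaces of general type, with $c_1^2/c_2$ arbitrarily close to Bogomolov's threshold $1$.

## 1. Introduction

We work over $\mathbb C$. A vector bundle $\mathcal E$ on a projective manifold is *pseudoeffective* if $\mathcal O_{\mathbb P(\mathcal E)}(1)$ is pseudoeffective. The following is the smooth case of [HP23, Conjecture 1.1]; see also [CH] and [Se].

**Conjecture (Höring–Peternell).** Let $X$ be a projective manifold and $1\le q\le\dim X$. Then $\Omega^q_X$ is pseudoeffective if and only if $H^0(X,S^m\Omega_X^q)\ne0$ for some $m>0$.

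For $q=\dim X$ this is the nonvanishing conjecture of the minimal model program. A proof of that case is announced in [O]; we do not use it.

### Previous results

For $q=1$ the conjecture is known in the following cases.

- $K_X\equiv0$, also for klt varieties that are smooth in codimension two (Höring–Peternell [HP19]).
- $X$ is a surface of Kodaira dimension at most $1$ (Höring–Peternell [HP23], completed by Seo [Se]).
- $X$ has an abelian fibration $f$ over a curve with $f_*\Omega^1_X$ of rank one (Cao–Höring [CH]).
- $X$ is a surface of general type with $c_1^2>c_2$, in which case $\Omega_X^1$ is big (Bogomolov [B]).

The remaining surfaces of general type are left open in [HP23], [CH] and [Se]. To my knowledge, no counterexample was known in any dimension.

### New results

**Theorem A.** For every $\varepsilon>0$ there is a smooth minimal projective surface $X$ of general type with $c_1^2(X)>(1-\varepsilon)c_2(X)$ such that $\Omega_X^1$ is pseudoeffective and
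$$H^0(X,S^m\Omega^1_X)=0\qquad\text{for all }m>0.$$

**Theorem B.** For all integers $1\le q<n$ there is a projective manifold $X$ of dimension $n$ such that $\Omega_X^q$ is pseudoeffective and $H^0(X,S^m\Omega_X^q)=0$ for all $m>0$.

So the conjecture fails for every pair $(n,q)$ outside the classical case $q=n$. For surfaces, Bogomolov's condition cannot be weakened to $c_1^2>(1-\varepsilon)c_2$, even if $\Omega^1_X$ is assumed pseudoeffective. We do not decide the boundary case $c_1^2=c_2$.

### The idea

The key step in Mistretta's characterization of abelian varieties [M, §5] is a local computation. When a finite group acts by homotheties at a fixed point, invariant symmetric differentials descend to the quotient but can acquire poles on its resolution.

We make this obstruction act only in tangent directions of our choice. A differential is then regular exactly when the associated polynomial has high multiplicity at prescribed points. For surfaces, the directions are selected by a cyclic cover of $(C\times E)/\pm1$ with a suitably singular branch curve. We choose the points so that the interpolation problem is asymptotically solvable but never exactly solvable, as in Nagata's theorem on sixteen points [N]. The main work is to show that the cover creates no other differentials.

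Related local computations appear in [Sa], [BTV], [HP23] and [Se]. The bound on vanishing orders along an elliptic fibre in Step 2 of §4.3 adapts a device from [HP23] and [Se]. Tangent spaces at the fixed points of $-1$ were used to produce symmetric differentials in [BO]. Vanishing theorems for double covers of minimal rational surfaces, also based on pole orders, are proved in [BOR].

## 2. Three elementary tools

**(T1) Bounded poles.** Suppose $D$ is a fixed divisor and $H^0(X,S^m\mathcal E\otimes\mathcal O(D))\neq0$ for infinitely many $m$. Then $\mathcal E$ is pseudoeffective, because the tautological class $\xi$ is a limit of $\mathbb Q$-effective classes $\xi+\pi^*D/m$.

**(T2) Test maps.** Let $X\to X_0$ be a projective resolution that is an isomorphism over the smooth locus. Let $\psi:U\to X_0$ be a holomorphic map from a connected manifold, with image not contained in $\operatorname{Sing}X_0$. The induced meromorphic map $U\dashrightarrow X$ is holomorphic outside codimension two. By Hartogs' theorem, sections of $S^m\Omega_X^q$ pull back to holomorphic sections on $U$. For the same reason, $H^0(X,S^m\Omega_X^q)$ is a birational invariant of projective manifolds.

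**(T3) Orders over a fixed point.** Let a finite group $G$ act on a smooth variety $M$, and let $o\in M$ have cyclic stabilizer of order $r$. Let $D$ be a prime divisor on a smooth variety dominating $M/G$, and suppose $D$ maps to the image of $o$. For a nonzero semi-invariant germ $g$ at $o$, put $\nu(g)=\operatorname{ord}_D(g^r)/r$. Then:

- $\nu(g)\ge k/r$ if $g\in\mathfrak m_o^k$;
- $\nu(g)\equiv\nu(g')\pmod{\mathbb Z}$ if $g$ and $g'$ have the same character.

At a general point of $D=\{y=0\}$, the germ $g$ equals $y^{\nu(g)}$ times a unit. Hence the multivalued form $dg_1\wedge\dots\wedge dg_q$ has order at least
$$\nu(g_1)+\dots+\nu(g_q)-1$$
along $D$. These lower bounds add under symmetric products.

## 3. An interpolation lemma

Let $W=\mathbb P(\mathcal O(3)\oplus\mathcal O)\to\mathbb P^1$ be the Hirzebruch surface $\mathbb F_3$. Let $H$ be the tautological class and $R$ the class of a ruling, so $H^2=3$, $H\cdot R=1$ and $R^2=0$. In affine coordinates $(x,\sigma)$, for $m\ge0$ and $c\in\mathbb Z$,
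$$V(m,c):=H^0(W,mH+cR)=\Big\{\sum_{j=0}^mP_j(x)\sigma^j\ :\ \deg P_j\le3(m-j)+c\Big\}.$$

Let $\mathcal U$ be the space of twelve distinct points $p_1,\dots,p_{12}\in\mathbb A^2$ with $x(p_1)=x(p_2)$, $x(p_3)=x(p_4)$, and no other coincidence of $x$-coordinates. It is irreducible, and each configuration lies on exactly ten rulings.

**Lemma 1.** A very general configuration in $\mathcal U$ has the following properties.

(a) If $0\ne P\in V(m,c)$ has multiplicity at least $\mu$ at every $p_i$, then $6\mu\le3m+c$.

(b) For $\mu\ge1$, no nonzero $P\in V(2\mu,0)$ has multiplicity at least $\mu$ at every $p_i$.

(c) For $\mu\geq1$, some nonzero $P\in V(2\mu+2,0)$ has multiplicity at least $\mu$ at every $p_i$.

*Proof.* Part (c) is a dimension count:
$$\dim V(2\mu+2,0)=(2\mu+3)(3\mu+4)>12\binom{\mu+1}2.$$

For fixed $(m,c,\mu)$, the existence of $P$ is a closed condition on $\mathcal U$. It therefore suffices to exclude each forbidden triple at one configuration. Following Nagata, we specialize the points to a curve.

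Let $\gamma=\sigma^2-g(x)$, where $g$ is a squarefree sextic. It defines a smooth curve $\Gamma\in|2H|$ of genus $2$, with $\Gamma^2=12$. Choose two pairs $(p_1,p_2)$ and $(p_3,p_4)$ of conjugate points on $\Gamma$, and choose $p_5,\dots,p_{12}\in\Gamma$ very general. The line bundle $\mathcal N=\mathcal O_\Gamma(2H)(-\sum p_i)$ has degree zero and is not torsion. The bundle $\mathcal N(p_{12})$ is general of degree one. Thus
$$H^0(\mathcal N^k)=0\quad(k\ge1),\qquad H^0(\mathcal N(p_{12}))=0.\tag{1}$$

On the blow-up of the twelve points, the strict transform of $\Gamma$ is irreducible of square zero, hence nef. Intersecting with it gives $6m+2c-12\mu\ge0$. This proves (a).

For (b), suppose that for some $\mu\ge1$ every configuration admits such a $P$. Move $p_{12}=(x_0,\sigma_0)$ to $(x_0,\sigma_0+t)$ and keep the other points fixed. The multiplicity conditions are linear equations over $\mathbb C[t]$. They therefore have a solution $P_t$, polynomial in $t$, with $P_0\ne0$.

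By (1), $P_0$ vanishes on $\Gamma$. Dividing by $\gamma$ and repeating shows that $P_0=\gamma^\mu$ up to a scalar. Write $P_t=\gamma^\mu+tQ_\mu+O(t^2)$, and let $\mathfrak m$ be the ideal of $p_{12}$. Differentiating the conditions at $t=0$ gives the case $k=\mu$ of the following statement:
$$Q_k\in V(2k,0),\qquad \operatorname{mult}_{p_i}Q_k\ge k\ \ (i\le11),\qquad Q_k+2\mu\sigma\gamma^{k-1}\in\mathfrak m^k.\tag{$2_k$}$$

If $(2_k)$ holds with $k\ge2$, then $Q_k|_\Gamma$ is a section of $\mathcal N^k$. So $Q_k=\gamma Q_{k-1}$, and $Q_{k-1}$ satisfies $(2_{k-1})$. We arrive at $(2_1)$. Then $Q_1|_\Gamma$ is a section of $\mathcal N(p_{12})$, so it is zero. But $Q_1(p_{12})=-2\mu\sigma_0\ne0$, a contradiction. ∎

## 4. Proof of Theorem A

### 4.1. Construction

Fix a configuration as in Lemma 1. Let $h(x)$ be the monic polynomial whose roots are its ten $x$-coordinates. Let $C\to\mathbb P^1$ be the double cover branched at these roots. It has genus $4$, and $\eta=dx/\sqrt h$ has divisor $3\,x^*(\infty)$.

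Let $E$ be an elliptic curve with invariant form $dz$. Put $S=C\times E$. The frame $\eta,dz$ identifies $\Omega_S^1$ with $x^*(\mathcal O(3)\oplus\mathcal O)$. Thus
$$\mathbb P(\Omega^1_S)=W\times_{\mathbb P^1}S,\qquad\sigma=dz/\eta.$$

Let $\iota$ act on $S$ by the hyperelliptic involution and by $-1$, and put $Y=S/\iota$. There are forty fixed points, four over each root of $h$. For even $m$, the $\iota$-invariant sections of $S^m\Omega_S^1$ are exactly the forms
$$\omega_P=P(x,dz/\eta)\,\eta^m,\qquad P\in V(m,0).\tag{3}$$

To each fixed point $o$ assign one of the points $p_i=(x(o),v)$ on the corresponding ruling, in such a way that all twelve points are used. At $o$ take centred coordinates $(u,z)$ with $du=\eta$, and put
$$\zeta=z-vu.$$
The involution acts by $(u,\zeta)\mapsto(-u,-\zeta)$.

There is a finite map $Y\to(C/\iota)\times(E/\pm1)=\mathbb P^1\times\mathbb P^1$. Fix $e\ge2$, and let $a,b$ be positive multiples of $e$. Write $L$ for the pullback of $\mathcal O(a,b)$ to $Y$ or to $S$. Near the fixed points we use product frames of $L$ pulled back from $\mathbb P^1\times\mathbb P^1$.

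**Lemma 2.** There is $b_0$ such that, for all $a,b>b_0$, some $f\in H^0(Y,L)$ satisfies
$$f\equiv\zeta^{2e-2}-u^{2e}\pmod{\mathfrak m_o^{2e+1}}\tag{4}$$
at every fixed point $o$, and has an integral zero divisor $B\subset S$ that is smooth away from the fixed points.

*Proof.* The prescribed jets are $\iota$-invariant. Let $J\subset\mathcal O_Y$ be the ideal of functions whose pullbacks lie in every $\mathfrak m_o^{2e+1}$. On $Y$ the bundle $\mathcal O(1,1)$ is ample, and $\mathcal O(1,0)$ and $\mathcal O(0,1)$ are globally generated. By Serre's theorems there is therefore $b_0$ such that, for all $a,b\ge b_0$, the sheaf $JL$ is globally generated and $H^0(L)\to H^0(L/JL)$ is onto.

Take $a,b>b_0$. Consider the linear system on $S$ spanned by $H^0(Y,JL)$ and one section with the prescribed jets. Its base locus consists of the forty fixed points, and it is not composed with a pencil. Bertini's theorems give the result. ∎

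Fix $b>b_0$, and put
$$d=4b,\qquad k=8e(2e-3).$$
The map $x:B\to\mathbb P^1$ is finite and flat of degree $d$, and $B^2=8ab$. Choose $a>b_0$ so large that
$$B^2>e\,(30bd+3d+10k).\tag{5}$$

Let $X_0\to Y$ be the cyclic cover $\tau^e=f$. It is normal, being the quotient by $\iota$ of a hypersurface with isolated singularities. It is smooth except over the forty nodes of $Y$. Let $X\to X_0$ be the minimal resolution.

### 4.2. The cotangent bundle is pseudoeffective

Let $D\subset X$ be an exceptional curve over a fixed point $o$, and use the notation of (T3). Since $\tau$ vanishes on $D$, we have $\nu(f)\ge e$. Also $\nu\ge e$ on $\mathfrak m_o^{2e}$. By (4), $(2e-2)\nu(\zeta)\ge e$, so $\nu(\zeta)>\frac12$. As $\nu(u)\equiv\nu(\zeta)\pmod{\mathbb Z}$, there are two possibilities:
$$\nu(u),\nu(\zeta)\ge1,\qquad\text{or}\qquad\nu(u)=\tfrac12,\quad\nu(\zeta)\ge\tfrac32.$$

Take $P$ as in Lemma 1(c), with $m=2\mu+2$. Write $P=\sum g_j(x)(\sigma-v)^j$. Then $g_j$ vanishes to order at least $\mu-j$ at $x(o)$, and
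$$\omega_P=\sum_jg_j(x)\,d\zeta^{\,j}\,du^{\,m-j}.$$
In the first case $\omega_P$ is regular along $D$. In the second, the $j$-th term has order at least
$$(\mu-j)+\frac j2-\frac{m-j}2=\mu-\frac m2=-1.$$
Away from the exceptional curves, $\omega_P$ is regular on $X$. So for arbitrarily large $m$ there is a nonzero section of $S^m\Omega_X^1$ with at most simple poles on a fixed divisor. By (T1), $\Omega_X^1$ is pseudoeffective.

### 4.3. There are no symmetric differentials

Suppose $0\ne\omega\in H^0(X,S^m\Omega_X^1)$ with $m>0$.

**Step 1. Descent to $S$.** Replace $\omega$ by the square of the product of its conjugates under the covering group of $X_0\to Y$. Then $m$ is even and $\omega$ is invariant. It defines an $\iota$-invariant meromorphic symmetric differential on $S$, holomorphic outside $B$. Let $\ell\ge0$ be the least integer such that
$$F=f^\ell\omega\in H^0(S,S^m\Omega^1_S\otimes L^\ell).$$
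We view $F$ as a section of $\mathcal O(mH)\otimes L^\ell$ on $W\times_{\mathbb P^1}S$.

**Step 2. Vanishing along whole elliptic fibres.** Put $\mu=\max(0,\,m/2-5b\ell)$. We claim that, for each $i$,
$$F\text{ lies in the ideal generated by }\mathfrak m_{W,p_i}^{\,\mu}\text{ along the entire fibre over }p_i.\tag{6}$$

Let $o$ be a fixed point assigned to $p_i=(x(o),v)$, and put $s=\sigma-v$. The ideal $\mathfrak m_{W,p_i}$ generates $(u^2,s)$. Along the fibre, expand
$$F(u,z,s)=\sum_{\alpha,\beta}u^\alpha s^\beta\,\theta_{\alpha\beta}(z).$$
Each $\theta_{\alpha\beta}$ is a global section of a line bundle of degree $2b\ell$ on $E$. Let
$$N=\min\{\alpha+2\beta:\theta_{\alpha\beta}\ne0\}.$$
Then $F\in(u^2,s)^{\lfloor N/2\rfloor}$, so it suffices to prove
$$N\ge m-10b\ell.\tag{7}$$

Define a map to $Y$, near the origin of the $(y,w)$-plane, by
$$u=t,\qquad\zeta=t^3w,\qquad t^2=y.$$
Since $6e-6>2e$, equation (4) shows that $f$ pulls back to $y^e$ times a unit. The map therefore lifts to $X_0$. By (T2), $\omega$ pulls back to a holomorphic form, and hence so does $f^\ell\omega$.

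On the vector $\partial_y+\lambda\partial_w$ we have $du=1/(2t)$ and $s=d\zeta/du=3t^2w+2t^4\lambda$. Hence
$$t^m\ \big|\ F(t,\ vt+t^3w,\ 3t^2w+2t^4\lambda).$$
Substituting $(w+t^2\lambda,\,-\tfrac32\lambda)$ for $(w,\lambda)$ gives
$$t^m\ \big|\ F(t,\ vt+t^3w+t^5\lambda,\ 3t^2w).$$
Differentiating $r$ times in $\lambda$ at $\lambda=0$ gives
$$t^m\ \big|\ t^{5r}\,(\partial_z^rF)(t,\ vt+t^3w,\ 3t^2w).$$

A nonzero $\theta_{\alpha\beta}$ vanishes to order at most $2b\ell$. So we can choose $r\le2b\ell$ with $\theta_{\alpha\beta}^{(r)}(0)\ne0$ for some pair with $\alpha+2\beta=N$. The coefficient of $t^N$ in $(\partial_z^rF)(t,vt+t^3w,3t^2w)$ is
$$\sum_{\alpha+2\beta=N}\theta^{(r)}_{\alpha\beta}(0)\,(3w)^\beta,$$
which is a nonzero polynomial in $w$. Thus $N+5r\ge m$. This proves (7) and (6).

If $\ell=0$, then $\omega=\omega_P$ by (3), and (7) says that $P$ has multiplicity at least $m/2$ at every $p_i$. This contradicts Lemma 1(b). From now on $\ell>0$, so $F|_B\ne0$.

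**Step 3. The leading polar term.** At a smooth point of $B$, choose coordinates $(f,w)$ on $S$. Then $(\tau,w)$ are coordinates on $X$. Since $\omega$ is holomorphic and invariant, and $d\tau/\tau=df/(ef)$, we can write
$$\omega=\sum_{i=0}^mg_i(f,w)\,f^{\lceil i/e\rceil-i}\,df^{\,i}\,dw^{\,m-i}$$
with $g_i$ holomorphic. The $i$-th term can contribute to $F|_B$ only if $i(1-1/e)\ge\ell$. Put
$$j=\Big\lceil\frac{e\ell}{e-1}\Big\rceil.\qquad\text{Then}\qquad 0<\ell\le j\le m,\qquad j-\ell\ge j/e.\tag{8}$$

Let $T=W\times_{\mathbb P^1}B$. This is a $\mathbb P^1$-bundle over $B$, so it is integral. The differential $df|_B$ defines a nonzero section $\delta$ of $\mathcal O(H)\otimes L$ on $T$. We have shown that
$$\delta^j\text{ divides }F|_T\text{ over the smooth locus of }B.\tag{9}$$

**Step 4. Norms.** The map $T\to W$ is finite and flat of degree $d$. The norm of $L|_B$ under $B\to\mathbb P^1$ has degree $B^2$. We obtain nonzero sections
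$$\Phi=\operatorname{Nm}(F|_T)\in V(dm,\ \ell B^2),\qquad\Delta=\operatorname{Nm}(\delta)\in V(d,\ B^2).$$
By (6), multiplication by $F|_T$ is given near $p_i$ by a $d\times d$ matrix with entries in $\mathfrak m_{W,p_i}^\mu$. Hence
$$\operatorname{mult}_{p_i}\Phi\ge d\mu.\tag{10}$$

Next we compute the order of $\Delta$ along one of the ten special rulings. It is the sum, over the points of $B$ above that root of $h$, of the local intersection numbers of $f$ and $\delta(\sigma)$ for general constant $\sigma$. Smooth points contribute zero, since $df\ne0$ there.

At a fixed point, $\delta=f_u+(\sigma-v)f_\zeta$ in the coordinates $(u,\zeta)$. Give $u$ weight $e-1$ and $\zeta$ weight $e$. By (4), the initial forms of $f$ and $\delta$ are $\zeta^{2e-2}-u^{2e}$ and a nonzero multiple of $\zeta^{2e-3}$. They are coprime, so the intersection number equals theirs, which is $2e(2e-3)$. There are four fixed points above each root, so the order of $\Delta$ is exactly $k$.

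Thus $\Delta=h^k\Delta_0$, where $\Delta_0\in V(d,B^2-10k)$ does not vanish identically on any special ruling. Its restriction to such a ruling has degree at most $d$ in $\sigma$. Hence
$$\operatorname{mult}_{p_i}\Delta_0\le d.\tag{11}$$

**Step 5. The contradiction.** By (9) and the multiplicativity of the norm, $\Psi=\Phi/\Delta_0^j$ has no poles outside the special rulings. It has none along them, by the choice of $\Delta_0$. Using (10) and (11), we get
$$0\ne\Psi\in V\big(d(m-j),\ (\ell-j)B^2+10jk\big),\qquad\operatorname{mult}_{p_i}\Psi\ge d\Big(\frac m2-5b\ell-j\Big).$$
Lemma 1(a) gives
$$6d\Big(\frac m2-5b\ell-j\Big)\le3d(m-j)+(\ell-j)B^2+10jk.$$
The terms containing $m$ cancel, leaving
$$(j-\ell)B^2\le30bd\ell+3dj+10jk.$$
By (8) this implies $B^2/e\le30bd+3d+10k$, contradicting (5). So $X$ has no nonzero symmetric differential of positive degree.

### 4.4. Chern numbers

Fix $e$ and $b$, and let $a\to\infty$. By (4), each germ $(B,o)$ is semi-quasihomogeneous with a fixed principal part. One toric modification of the node, in the coordinates $(u,\zeta)$, therefore gives an embedded resolution of the branch curve, with combinatorial data depending only on $e$. The resolution graphs of the cyclic cover are then bounded independently of $a$. So passing from $X_0$ to $X$ changes $K^2$ and the Euler number by $O(1)$.

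On $Y$ we have $L^2=4ab$, $K_Y\cdot L=6b$ and $K_Y^2=0$. Adjunction gives $\chi_{\rm top}(B/\iota)=-4ab+O(1)$. Therefore
$$c_1^2(X)=e\Big(K_Y+\frac{e-1}eL\Big)^2+O(1)=\frac{(e-1)^2}e\,4ab+O(1),$$
$$c_2(X)=e\,\chi_{\rm top}(Y)-(e-1)\chi_{\rm top}(B/\iota)+O(1)=(e-1)\,4ab+O(1).$$
For large $a$ we have $c_1^2>9$, so $X$ is of general type. Moreover $c_1^2/c_2\to1-1/e$.

Take $e>1/\varepsilon$ and $a$ large, and pass to the minimal model. This does not decrease $c_1^2/c_2$. It preserves the vanishing, by (T2). The forms of §4.2 still have bounded poles on a fixed divisor, so the cotangent bundle remains pseudoeffective. This proves Theorem A. ∎

## 5. Two-forms on a threefold

The case $q=2$ needs a separate example. Here we select the directions by making a hypersurface osculate prescribed planes at the fixed points. We use the following result.

**Nagata's theorem [N].** A nonzero form of degree $m$ on $\mathbb P^2$ with multiplicity at least $\mu\ge1$ at each of sixteen very general points satisfies $m>4\mu$.

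**Proposition 3.** Theorem B holds for $(n,q)=(3,2)$.

*Proof.* Let $V=\mathbb C^3$, $A=V/\mathbb Z[i]^3$ and $M=A\times\mathbb P^1$. Let $G$ be the group of order $4$ generated by $(z,\tau)\mapsto(iz,i\tau)$. The points with nontrivial stabilizer form the finite set $\Sigma=A[2]\times\{0,\infty\}$. Exactly sixteen of them, $o_1,\dots,o_{16}$, are fixed by all of $G$.

Choose very general planes $\Pi_1,\dots,\Pi_{16}\subset V$. The lines $\Lambda^2\Pi_j\subset\Lambda^2V$ give very general points $p_j\in\mathbb P^2$. At $o_j$ use centred linear coordinates $z_1,z_2,z_3$ on $A$ with $\Pi_j=\{z_3=0\}$.

Let $L$ be the pullback to $M$ of a sufficiently high power of an ample line bundle on $M/G$. Consider the sections of $L$ that have the same character as the $z_i$. By Serre's theorems on $M/G$, we can prescribe equivariant jets for them along $\Sigma$ and have no base points elsewhere. We require
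$$f\equiv z_3-z_1^9-z_2^9\pmod{\mathfrak m_{o_j}^{10}}\tag{12}$$
at each $o_j$, and $df\ne0$ at the other points of $\Sigma$. By Bertini, a general such $f$ defines a smooth $G$-invariant ample threefold $Z\subset M$. It is connected and dominates both factors. Let $X\to Z/G$ be a projective resolution that is an isomorphism over the smooth locus.

A form $P$ of degree $m$ on $\Lambda^2V$ defines
$$\omega_P=P(dz_1\wedge dz_2,\ dz_1\wedge dz_3,\ dz_2\wedge dz_3)\in H^0(Z,S^m\Omega^2_Z).$$
It is $G$-invariant when $m$ is even. In the coordinates chosen at $o_j$ we have $p_j=[1:0:0]$.

*Pseudoeffectivity.* Let $m=4\mu+2$. Since $\binom{m+2}2>16\binom{\mu+1}2$, some $P\ne0$ of degree $m$ has multiplicity at least $\mu$ at every $p_j$.

Consider an exceptional divisor of $X$. If it lies over a point with stabilizer of order $2$, then all $\nu(z_i)\ge\frac12$, and $\omega_P$ is regular along it by (T3).

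If it lies over $o_j$, then $\nu(z_1),\nu(z_2)\ge\frac14$, and (12) gives $\nu(z_3)\ge\frac94$. So $dz_1\wedge dz_2$ has order at least $-\frac12$, and the other two forms have order at least $\frac32$. Each monomial of $P$ contains at least $\mu$ factors of the latter kind. Hence $\omega_P$ has order at least $2\mu-m/2=-1$. By (T1), $\Omega_X^2$ is pseudoeffective.

*Every section on $Z$ is of the form $\omega_P$.* Put $\mathcal E=(\Omega^1_M|_Z)^{\oplus2}$. This is a direct sum of trivial bundles and pullbacks of $\mathcal O_{\mathbb P^1}(-2)$. The doubled conormal sequence gives an exact Koszul complex on $Z$:
$$0\to L^{-2}\otimes S^{2m-2}\mathcal E\to(L^{-1}\otimes S^{2m-1}\mathcal E)^{\oplus2}\to S^{2m}\mathcal E\to S^{2m}(\Omega_Z^1\oplus\Omega_Z^1)\to0.$$
The first two terms are sums of anti-ample line bundles. By Kodaira vanishing on the threefold $Z$, their $H^1$ and $H^2$ vanish. So the last map is surjective on global sections. Since $Z$ dominates $\mathbb P^1$, we have $H^0(Z,S^{2m}\mathcal E)=S^{2m}(V^*\oplus V^*)$.

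Let $\varphi:Z\to A$ be the projection and let $\omega\in H^0(Z,S^m\Omega_Z^2)$. By the surjectivity just proved, there is a polynomial $Q$ on $V\oplus V$ such that
$$\omega(\xi_1\wedge\xi_2)=Q(d\varphi\,\xi_1,\ d\varphi\,\xi_2)$$
for all tangent vectors $\xi_1,\xi_2$ at any point. Where $\varphi$ is étale, $\omega$ is a family of forms on $\Lambda^2V$. Every element of $\Lambda^2V$ is decomposable, so this family is constant. Thus $\omega=\omega_P$ for some $P$.

*Vanishing.* A nonzero section of $S^m\Omega_X^2$ with $m>0$ pulls back to $Z\setminus\Sigma$ and extends to $Z$. So it equals $\omega_P$ for some $P\ne0$. Let $\mu_j$ be the multiplicity of $P$ at $p_j$.

By (12), the fibre of $Z\to\mathbb P^1$ through $o_j$ is locally a $G$-invariant graph
$$z_3=z_1^9+z_2^9+(\text{terms of order}\ge10).$$
Setting $(z_1,z_2)=(t,tw)$ and $y=t^4$ on this graph gives a holomorphic map from a neighbourhood of the origin in the $(y,w)$-plane to $Z/G$. The pullback of $\omega_P$ is
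$$(4t^2)^{-m}\,P\big(1,\ 9t^8w^8+O(t^9),\ -9t^8+O(t^9)\big)\,(dy\wedge dw)^m.$$
For general $w$, its order in $t$ is exactly $8\mu_j-2m$. By (T2) this is nonnegative. Thus $\mu_j\ge m/4$ for all $j$, contradicting Nagata's theorem. ∎

## 6. Proof of Theorem B

First suppose $n=q+1$. The cases $q=1$ and $q=2$ are Theorem A and Proposition 3.

For $q\ge3$, let $X$ be a surface from Theorem A, and let $K\subset\mathbb P^q$ be a smooth hypersurface of degree $q+1$. Then $K$ is simply connected and has trivial canonical bundle. By Kobayashi [K], a simply connected compact Kähler manifold with $c_1=0$ has no nonzero holomorphic symmetric tensor fields of positive degree, covariant or contravariant. So $H^0(K,S^jT_K)=0$ for $j>0$.

Since $\Omega_K^{q-1}\cong\mathcal O_K$ and $\Omega_K^{q-2}\cong T_K$, we have
$$\Omega^q_{X\times K}\cong(\Omega_X^1\boxtimes\mathcal O_K)\oplus(\Omega_X^2\boxtimes T_K).$$
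The Künneth formula gives
$$H^0(X\times K,S^m\Omega^q_{X\times K})=H^0(X,S^m\Omega_X^1)=0\qquad(m>0).$$
The sections with bounded poles from §4.2 give such sections of the symmetric powers of the first summand. So $\Omega^q_{X\times K}$ is pseudoeffective by (T1).

Finally suppose $n>q+1$. Let $X'$ be the example of dimension $q+1$, and take $X'\times\mathbb P^{n-q-1}$. On this product, the pullback of $S^m\Omega_{X'}^q$ is a direct summand of $S^m\Omega^q$, so (T1) applies again. Every other summand, restricted to a fibre $\mathbb P^{n-q-1}$, embeds in a sum of positive tensor powers of the cotangent bundle of that fibre. Such summands have no sections. Hence $H^0(S^m\Omega^q)=0$ for all $m>0$. ∎
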